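\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\Out}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\po}{\operatorname{Po}}
\newcommand{\eps}{\varepsilon}

\title{Embedding random regular graphs into Erd\H{o}s--R\'enyi graphs:\\ configuration model and 2-out graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sandwich theorem of Gao, Isaev and P\'erez-Gim\'enez for the random regular graph $\G(n,d)$. We find the configuration model inside a random 2-out graph on its points, and remove loops and multiple edges along alternating paths of a second 2-out graph. The parity of $n$ plays no role, which improves the constant for odd $n$ and $d=o(\log n)$ from $2+\eps$ to the optimal $1+\eps$. One further page gives the constant conjectured by Kim and Vu for $\log n\ll d\le n^{1/8}$.
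\end{abstract}

\section{Introduction}

Let $\G(n,d)$ be a uniformly random $d$-regular graph on $[n]$, where $dn$ is even, and let $\G(n,p)$ be the binomial random graph. The standard way to generate $\G(n,d)$ is the configuration model of Bollob\'as~\cite{Bol}. Take a set $W$ of $N=dn$ \emph{points}, split into $n$ \emph{bins} of size $d$, one for each vertex. A \emph{pairing} of a set of points is a perfect matching on that set, and its edges are called \emph{pairs}. A pair inside one bin is a \emph{loop}, and two pairs joining the same two bins are \emph{parallel}. A pairing with no loops or parallel pairs is \emph{simple}.

For a graph $H$ on a set of points, let $G[H]$ be the simple graph on $[n]$ in which distinct vertices are adjacent when $H$ has an edge between their bins. Every $d$-regular graph comes from $(d!)^n$ simple pairings of $W$. Hence $G[S]\sim\G(n,d)$ if $S$ is a uniform simple pairing of $W$.

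An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$. For two random graphs we write $\G\preceq\G'$ if they can be coupled so that a.a.s.\ $\G\subseteq\G'$. Two couplings can be glued along a common marginal, so a chain $\G\preceq\G'\preceq\G''$ is always realised by a single coupling.

Kim and Vu conjectured that, for $d\gg\log n$, the graph $\G(n,d)$ lies between two binomial random graphs of density $(1+o(1))d/n$. They proved the lower embedding in a range that Dudek, Frieze, Ruci\'nski and \v{S}ileikis~\cite{DFRS} later extended.

\begin{proposition}[\cite{KV}]\label{p:lower}
If $\log n\ll d\ll n^{1/3}/\log^2n$, then $\G(n,p_*)\preceq\G(n,d)$ for some $p_*=(1-o(1))d/n$.
\end{proposition}

The upper embedding proved much harder. Gao, Isaev and McKay~\cite{GIM} established the conjecture for $\min\{d,n-d\}\gg\log^4n$. The remaining degrees are the subject of the main theorem of Gao, Isaev and P\'erez-Gim\'enez~\cite{GIP}. Our purpose is to give a short proof of that theorem, in the following form.

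\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item If $d=n-O(\log^4n)$, then $\G(n,p_*)\preceq\G(n,d)\preceq\G(n,p^*)$ for some $p_*,p^*=(1+o(1))d/n$.
\item If $\log n\ll d=O(\log^4n)$, then $\G(n,p_*)\preceq\G(n,d)\preceq\G(n,p^*)$ for some $p_*=(1-o(1))d/n$ and $p^*=(8+o(1))d/n$.
\item If $d=o(\log n)$, then $\G(n,d)\preceq\G(n,(1+\eps)\log n/n)$ for every fixed $\eps>0$.
\item If $d\le c\log n$ for a fixed $c>0$, then $\G(n,d)\preceq\G(n,(16c+9)\log n/n)$.
\end{enumerate}
\end{theorem}

For odd $n$, part (c) appears in~\cite{GIP} with $2+\eps$ in place of $1+\eps$. The constant $1$ is best possible for $d\ge1$, because of isolated vertices.

The proof in~\cite{GIP} peels perfect matchings off the configuration model one at a time. It needs asymptotic enumeration, small subgraph conditioning, and several precise second moment calculations. Independently, Behague, Il'kovi\v{c} and Montgomery~\cite{BIM} proved the whole Kim--Vu conjecture by analysing an edge-deletion process, for which they need concentration of the number of long alternating paths. Their theorem contains (a) and (b), but does not address $d=o(\log n)$.

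We use none of this machinery. Besides Chernoff bounds, we quote only two results, both also quoted in~\cite{GIP}: Proposition~\ref{p:lower}, for the lower half of (b), and Frieze's theorem that a random 2-out graph has a perfect matching. The same method removes the factor $8$.

\begin{theorem}\label{thm:sharp}
If $\log n\ll d\le n^{1/8}$, then $\G(n,d)\preceq\G(n,p^*)$ for some $p^*=(1+o(1))d/n$.
\end{theorem}

This statement is known from~\cite{BIM}. We prove it in Section~\ref{s:sharp}, which is not needed for Theorem~\ref{thm:main}. We now describe the intermediate couplings.

\subsection{Bridging by the $k$-out graph}

Let every $v\in[n]$ draw $k$ vertices independently and uniformly from $[n]$, with replacement. Join $v$ to each of its draws other than itself, and call the resulting simple graph $\Out(n,k)$. Theorem~\ref{thm:main} follows from the next two results, in which $\po(t)$ denotes a Poisson variable of mean $t$.

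\begin{theorem}\label{thm:O-Gnp}
For all $k\ge1$ and $0<t\le n$, there is a coupling in which
\[
\pr\bigl(\Out(n,k)\not\subseteq\G(n,t/n)\bigr)\le nk\,\pr\bigl(\po(t)<2k\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:G-O}
If $1\le d\le n^{1/8}$, then $\G(n,d)\preceq\Out(n,4d+1)$.
\end{theorem}

Embeddings like Theorem~\ref{thm:O-Gnp} were obtained by Frieze and P\'erez-Gim\'enez~\cite{FP} for hypergraphs, and in~\cite{GIP} for graphs, through a separate treatment of low-degree vertices. Our proof uses Poisson clocks instead.

\subsection{Embedding a simple pairing into two 2-out graphs}

Given a set $V$, let every $z\in V$ independently choose a uniform ordered pair of distinct elements of $V\setminus\{z\}$. Joining each $z$ to its two choices gives the \emph{2-out graph} $\Out_2(V)$. Theorem~\ref{thm:G-O} comes from contracting the bins in the following result.

\begin{theorem}\label{thm:S-H}
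Let $1\le d\le n^{1/8}$. There is a coupling of a uniform simple pairing $S$ of $W$ with two independent graphs $H_1,H_2\sim\Out_2(W)$ such that a.a.s.\ $S\subseteq H_1\cup H_2$.
\end{theorem}

It was observed in~\cite{GIP} that a random perfect matching of a 2-out graph is uniform, by symmetry. There this is applied on the vertex set, to produce one matching at a time. We apply it on the set of \emph{points}, where a single perfect matching of $H_1$ is already the entire configuration model.

It remains to remove the few loops and parallel pairs. Doing so by switchings is an idea of McKay and Wormald~\cite{MW}; see also Janson~\cite{Jan}. Our switchings must use edges of $H_2$, so they run along alternating paths of logarithmic length; long switchings also appear in~\cite{GIM,BIM}. We never need to count these paths in $H_2$. It is enough that one system of paths exists, since symmetry again makes it uniform.

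\section{Tools}

\begin{theorem}[Frieze~\cite{Fri}]\label{thm:Frieze}
As $|V|\to\infty$ through even values, the probability that $\Out_2(V)$ has a perfect matching tends to $1$.
\end{theorem}

The next lemma is the familiar symmetry argument mentioned above.

\begin{lemma}\label{lem:sym}
Let $\Gamma$ be a group of permutations of $V$ that acts transitively on a finite set $\Sigma$. Suppose that each $\sigma\in\Sigma$ has an edge set $E(\sigma)\subseteq\binom V2$, with $E(\gamma\sigma)=\gamma E(\sigma)$ for all $\gamma\in\Gamma$. Let $H$ be a random graph on $V$ whose law is $\Gamma$-invariant. Then $H$ can be coupled with a uniform $\sigma\in\Sigma$ so that $E(\sigma)\subseteq H$ whenever $H$ contains the edge set of some member of $\Sigma$.
\end{lemma}

\begin{proof}
Given $H$, choose $\sigma$ uniformly among the members whose edge set lies in $H$, or from all of $\Sigma$ if there are none. The law of $\sigma$ is $\Gamma$-invariant, and hence uniform.
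\end{proof}

We also use the Chernoff bounds for binomial, hypergeometric and Poisson variables (see~\cite[Chapter~2]{JLR}). In particular,
\begin{equation}\label{eq:Po}
\pr(\po(t)\le s)\le e^{-t}(et/s)^s\le e^{-(t-s)^2/(2t)}\qquad\text{for }0<s\le t.
\end{equation}

\section{Proof of Theorem~\ref{thm:S-H}}

Throughout this section $1\le d\le n^{1/8}$, and $P$ is a uniform pairing of $W$.

\subsection{Bad pairs and switchings}

A pair of $P$ is \emph{bad} if it is a loop or is parallel to another pair of $P$. Let $B=\{x_1y_1,\dots,x_by_b\}$ be the set of bad pairs, labelled by a fixed rule depending only on $B$. Put $Q=P\setminus B$. We call the $2b$ points $x_i,y_i$ \emph{holes}, so that $Q$ is a simple pairing of the non-holes.

\begin{lemma}\label{lem:bad}
A.a.s.\ $b\le d^2\log n$ and no bin contains more than two holes.
\end{lemma}

\begin{proof}
Fix a bin and expose the partners of its points one at a time. Call a step a \emph{repeat} if the partner lies in this bin or in a bin that was hit earlier. Each of the at most $d$ steps is a repeat with conditional probability at most $d^2/(N-2d)=O(d/n)$. The number of holes in the bin is at most twice the number of repeats. Thus $\ex b=O(d^2)$, and Markov's inequality gives the first assertion. The probability that some bin has two repeats is $O(nd^2(d/n)^2)=o(1)$, which gives the second.
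\end{proof}

Set $h=\lceil\log_2(\sqrt N\log N)\rceil$ and $\ell=2h$. A \emph{switching} for $Q$ is a list of $b\ell$ distinct pairs of $Q$, each with an orientation, written $(a_{ij},a'_{ij})$ for $i\in[b]$ and $j\in[\ell]$. Its \emph{new pairs} are
\[
x_ia_{i1},\quad a'_{i1}a_{i2},\quad\dots,\quad a'_{i,\ell-1}a_{i\ell},\quad a'_{i\ell}y_i\qquad(i\in[b]).
\]
Deleting the listed pairs from $Q$ and inserting the new pairs gives a pairing of $W$, the \emph{result} of the switching. In other words, we augment $Q$ along disjoint alternating paths from $x_i$ to $y_i$.

\subsection{Finding a switching in a 2-out graph}

Only the case $V=W$ of the next lemma is needed before Section~\ref{s:sharp}.

\begin{lemma}\label{lem:paths}
Fix $P$ with $b\le d^2\log n$. Let $V$ be a union of pairs of $P$ that contains all the holes and has $|V|=\Omega(N)$. Then a.a.s.\ $H\sim\Out_2(V)$ contains the new pairs of some switching for $Q$.
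\end{lemma}

\begin{proof}
We grow a tree of depth $h$ from each hole in turn. Initially the holes are the only \emph{used} points. To process a node $z$ of depth less than $h$, expose its two choices one at a time. If the chosen point $a$ is unused, then so is its partner $a'$ in $Q$; we declare both used and make $a'$ a child of $z$. Otherwise the choice \emph{fails}. The nodes of depth $h$ are called \emph{leaves}, and their choices remain unexposed.

Only $O(b2^h)$ points are ever used, so each exposed choice fails with conditional probability at most $q=O(b2^h/N)$. Each of the $2^h$ potential leaves of a tree is missing only if one of the $h$ choices leading to it fails, which has probability at most $hq$. By Markov's inequality, a given tree has fewer than $2^{h-1}$ leaves with probability at most $2hq$. Summed over the $2b$ trees, this is
\[
4bhq=O\bigl(b^2\log^2N/\sqrt N\bigr)=O\bigl(d^{7/2}\log^4n/\sqrt n\bigr)=o(1).
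\]

Suppose that every tree has at least $2^{h-1}$ leaves, and expose the first choice of each leaf. The probability that no leaf of the tree of $x_i$ chooses a leaf of the tree of $y_i$ is at most
\[
(1-2^{h-1}/N)^{2^{h-1}}\le e^{-(\log N)^2/4}.
\]
So a.a.s.\ there is such an edge for every $i\in[b]$. Together with the two branches leading to its ends, it forms a path from $x_i$ to $y_i$. This path alternates between $H$ and $Q$, starts and ends in $H$, and uses $2h=\ell$ pairs of $Q$. The $b$ paths are disjoint, so their $Q$-pairs form the required switching.
\end{proof}

\subsection{The result of a uniform switching}

\begin{lemma}\label{lem:uniform}
Condition on $B$, where $b\le d^2\log n$, and let $P'$ be the result of a uniformly random switching for $Q$. Then the total variation distance between $P'$ and a uniform simple pairing of $W$ is $o(1)$, uniformly in $B$.
\end{lemma}

\begin{proof}
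Given $B$, the pairing $Q$ is uniform on the set $\cQ$ of simple pairings of the non-holes that have no pair parallel to a pair of $B$. Let $\cS$ be the set of simple pairings of $W$. Let $\cS_0\subseteq\cS$ consist of those in which no pair joins two bins that both contain holes. By symmetry, each possible edge lies in $\G(n,d)$ with probability $d/(n-1)$. Hence
\begin{equation}\label{eq:S0}
|\cS_0|\ge\bigl(1-2b^2d/(n-1)\bigr)|\cS|=(1-o(1))|\cS|.
\end{equation}

Let $S\in\cS$ have no two holes paired together. This holds for every member of $\cS_0$, and for every result of a switching. Let $a_{i1}$ and $a'_{i\ell}$ be the partners of $x_i$ and $y_i$ in $S$. A \emph{reverse switching} for $S$ is a list of $b(\ell-1)$ distinct oriented pairs of $S$ that contain no hole, written $(a'_{ij},a_{i,j+1})$ for $i\in[b]$ and $j\in[\ell-1]$. It deletes the listed pairs and the pairs at the holes, and inserts all the pairs $a_{ij}a'_{ij}$. In this way, the reverse switchings for $S$ correspond bijectively to the ways of obtaining $S$ by a switching from some pairing of the non-holes.

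The number $F$ of switchings for $Q$ does not depend on $Q$, and the number $R$ of reverse switchings for $S$ does not depend on $S$.

\begin{claim}\label{claim}
There is $\eta=O(b^2\ell^2d^2/N)=o(1)$ such that
\begin{enumerate}[(i)]
\item for every $Q\in\cQ$, at least $(1-\eta)F$ switchings have their result in $\cS$;
\item for every $S\in\cS_0$, at least $(1-\eta)R$ reverse switchings produce a member of $\cQ$.
\end{enumerate}
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim}.}
Write $A$ for $Q$ in (i) and for $S$ in (ii). Choose the listed pairs uniformly, one at a time. Call a bin \emph{occupied} if it contains a hole, the partner in $A$ of a hole, or a point of a pair listed earlier. There are $O(b\ell)$ occupied bins. So $O(b\ell d^2)$ points lie in bins that are occupied or adjacent in $G[A]$ to an occupied bin. There are at most $b\ell$ steps, each with at least $N/2$ options. Thus, with probability $1-O(b^2\ell^2d^2/N)$, no listed pair contains such a point at the time it is chosen. Assume this event.

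Every inserted pair has an end $z$ in a listed pair, since $\ell\ge2$. Its other end $z'$ is a hole, the partner of a hole, or a point of a different listed pair. By our assumption, and as $A$ has no loops, the bin of $z$ contains no hole and no other end of an inserted pair. Moreover, it is not adjacent in $G[A]$ to the bin of $z'$. Hence $zz'$ is not a loop, and it is not parallel to a pair of $B$, to another inserted pair, or to a pair of $A$. This proves (i). For (ii), note also that no pair of $S$ is parallel to a pair of $B$, because $S\in\cS_0$. \hfill$\diamond$

\medskip
Counting switchings from $\cQ$ into $\cS$ in two ways, part (i) gives $(1-\eta)|\cQ|F\le|\cS|R$. By part (ii), every $S\in\cS_0$ therefore satisfies
\[
\pr(P'=S)\ge\frac{(1-\eta)R}{|\cQ|F}\ge\frac{(1-\eta)^2}{|\cS|}.
\]
By~\eqref{eq:S0}, the total variation distance is at most $1-(1-\eta)^2|\cS_0|/|\cS|=o(1)$.
\end{proof}

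\subsection{The coupling}\label{s:coupling}

\begin{proof}[Proof of Theorem~\ref{thm:S-H}]
The symmetric group of $W$ acts transitively on the pairings of $W$. By Theorem~\ref{thm:Frieze} and Lemma~\ref{lem:sym}, we can couple $H_1$ with a uniform pairing $P$ so that a.a.s.\ $P\subseteq H_1$. Let $H_2$ be independent of $(H_1,P)$.

Condition on $P$. By Lemma~\ref{lem:bad} we may assume that $b\le d^2\log n$; otherwise put $P'=P$. Let $\Gamma$ be the group of permutations of $W$ that fix every hole and map $Q$ to itself. It permutes and flips the pairs of $Q$ arbitrarily, so it acts transitively on the switchings for $Q$. It also preserves the conditional law of $H_2$. By Lemmas~\ref{lem:sym} and~\ref{lem:paths}, there is a switching that is uniform given $P$ and whose new pairs a.a.s.\ lie in $H_2$. Its result $P'$ a.a.s.\ lies in $H_1\cup H_2$. Finally, by Lemma~\ref{lem:uniform}, we can couple $P'$ with a uniform simple pairing $S$ so that a.a.s.\ $S=P'$.
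\end{proof}

\section{Proofs of Theorems~\ref{thm:O-Gnp} and~\ref{thm:G-O}}

\begin{proof}[Proof of Theorem~\ref{thm:O-Gnp}]
Give every unordered pair $uv$ of vertices, including those with $u=v$, an independent Poisson clock of rate $1/n$. Let $G^*$ consist of the pairs $uv$ with $u\ne v$ whose clock rings within its first $t$ units of running time. Then $G^*\sim\G(n,1-e^{-t/n})$, which can be embedded in $\G(n,t/n)$ with probability $1$.

All clocks start paused. For $v=1,\dots,n$ in turn, run the $n$ clocks at $v$ until they have rung $k$ times in total, and then pause them again. A ring of the clock $uv$ during this turn counts as $v$ drawing $u$. Let $T_v$ be the duration of the turn.

Poisson clocks are memoryless. So, given the earlier turns, the rings in the turn of $v$ form a Poisson process of rate $1$, marked with independent uniform vertices. The draws therefore generate $\Out(n,k)$. The durations $T_v$ are independent of each other and of the draws, and each is a sum of $k$ independent exponential variables of mean $1$.

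The clock $uv$ runs only during the turns of $u$ and $v$. Hence an edge $uv$ of $\Out(n,k)$ lies in $G^*$ unless $T_u+T_v>t$. Given the draws, this event has probability $\pr(\po(t)<2k)$. A union bound over the at most $nk$ edges completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G-O}]
Give every vertex an infinite list of independent uniform elements of $[n]$. The first $4d+1$ entries of the lists define $\Out(n,4d+1)$. We generate $H_1$ and $H_2$ from the lists. To make a choice for a point $z$ in the bin of $v$, read the next entry $u$ of the list of $v$ and take a uniform point in the bin of $u$. If this point is $z$, or the earlier choice of $z$ in the same graph $H_i$, discard it and try again. This produces independent $H_1,H_2\sim\Out_2(W)$.

Each vertex needs $4d$ successful trials, and each trial is discarded with conditional probability at most $2/N$. So a given vertex reads more than $4d+1$ entries with probability at most $\binom{4d+1}2(2/N)^2=O(n^{-2})$. Hence a.a.s.\ $G[H_1\cup H_2]\subseteq\Out(n,4d+1)$. Now apply Theorem~\ref{thm:S-H}, recalling that $G[S]\sim\G(n,d)$.
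\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $t=(\sqrt{2k}+2\sqrt{\log n})^2$. Then $t-2k\ge2\sqrt{t\log n}$, so $\pr(\po(t)<2k)\le n^{-2}$ by~\eqref{eq:Po}. Theorem~\ref{thm:O-Gnp} gives
\begin{equation}\label{eq:out}
\Out(n,k)\preceq\G\bigl(n,(\sqrt{2k}+2\sqrt{\log n})^2/n\bigr)\qquad\text{whenever }k=o(n).
\end{equation}
By Theorem~\ref{thm:G-O}, it follows that
\begin{equation}\label{eq:reg}
\G(n,d)\preceq\G\bigl(n,(\sqrt{8d+2}+2\sqrt{\log n})^2/n\bigr)\qquad\text{whenever }d\le n^{1/8},
\end{equation}
the case $d=0$ being trivial.

For part (b), the density in~\eqref{eq:reg} is $(8+o(1))d/n$, and Proposition~\ref{p:lower} supplies the lower embedding.

For part (d), the density in~\eqref{eq:reg} is at most $(16d+4+8\log n)/n$. This is at most $(16c+9)\log n/n$ for large $n$.

For part (c), take $k=4d+1=o(\log n)$ and $t=(1+\eps)\log n$. By~\eqref{eq:Po},
\[
nk\,\pr(\po(t)<2k)\le nk\,e^{-t}\Bigl(\frac{et}{2k}\Bigr)^{2k}=n^{-\eps+o(1)}=o(1),
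\]
so the assertion follows from Theorems~\ref{thm:O-Gnp} and~\ref{thm:G-O}.

For part (a), \eqref{eq:reg} gives $\G(n,n-1-d)\preceq\G(n,q)$ for some $q=O(\log^4n/n)$. Taking complements, $\G(n,1-q)\preceq\G(n,d)\preceq\G(n,1)$. Both $1-q$ and $1$ are $(1+o(1))d/n$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{s:sharp}

It suffices to show that $\G(n,d)\preceq\G(n,(1+66\eps)d/n)$ for every small fixed $\eps>0$, since we may then let $\eps\to0$ slowly. We generate most pairs one at a time, in the spirit of~\cite{KV,DFRS,GIM}, and use 2-out graphs only on the last $\eps$-fraction of the points.

Let $M=2\lceil\eps N/2\rceil$, and let $w_1,\dots,w_N$ be a uniform ordering of $W$. Let $U$ be the set of the last $M$ points, and let $P_0=\{w_{2i-1}w_{2i}:2i\le N-M\}$. Given $P_0$, take $H_1\sim\Out_2(U)$. By Theorem~\ref{thm:Frieze} and Lemma~\ref{lem:sym}, there is a uniform pairing $P_1$ of $U$ that a.a.s.\ lies in $H_1$. Then $P=P_0\cup P_1$ is a uniform pairing of $W$. Given $P$, the set $U$ is the union of $M/2$ uniformly chosen pairs of $P$.

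Let $V$ consist of $U$ and the holes of $P$, and take $H_2\sim\Out_2(V)$ with fresh randomness. The group $\Gamma$ of Section~\ref{s:coupling} preserves $P$, so it preserves the law of $H_2$ given $P$. The argument of that section therefore gives a uniform simple pairing $S$ with
\[
S\subseteq P_0\cup H_1\cup H_2\qquad\text{a.a.s.}
\]

It remains to embed $G[P_0]$ and $G[H_1\cup H_2]$. Since $\eps d\gg\log n$, the hypergeometric Chernoff bound shows that a.a.s., for all $0\le j\le N-M$,
\begin{equation}\label{eq:bal}
\text{every bin contains at most }(1+\eps)(N-j)/n\text{ of the points }w_{j+1},\dots,w_N.
\end{equation}
By~\eqref{eq:bal} and Lemma~\ref{lem:bad}, a.a.s.\ every bin contains at most $2\eps d$ points of $U$, and at most $2\eps d$ points of $V$. If one of these bounds fails during the generation below, we finish with fresh randomness.

We use rejection sampling. Suppose that a law $\mu$ on a finite set $\Omega$ satisfies $\mu(\omega)\le K/|\Omega|$ for all $\omega$. Draw uniform elements $\omega\in\Omega$, accepting each with probability $\mu(\omega)|\Omega|/K$. Each trial succeeds with probability $1/K$, and the accepted element has law $\mu$. Below we sample bins in this way, and then sample the points given their bins.

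First consider $P_0$. If~\eqref{eq:bal} holds for $j=2i-2$, then the bins of $(w_{2i-1},w_{2i})$ take any given value in $[n]^2$ with conditional probability at most $(1+3\eps)/n^2$. So we can generate $P_0$ from a stream of independent uniform elements of $[n]^2$, with $K=1+3\eps$. A.a.s.\ we read at most $(1+4\eps)N/2$ entries, and an independent variable $L\sim\po((1+5\eps)N/2)$ exceeds this number. The first $L$ entries, viewed as edges, form a binomial random graph of density $1-e^{-(1+5\eps)d/n}$. Thus a.a.s.\ $G[P_0]$ lies in a copy of $\G(n,(1+5\eps)d/n)$.

Next, the bin of any choice in $H_1$ or $H_2$ takes a given value with conditional probability at most $2\eps d/(M-2)\le3/n$. So we can generate these choices from vertex lists as in the proof of Theorem~\ref{thm:G-O}, with $K=3$. Each vertex needs at most $8\eps d$ successful trials. By the Chernoff bound, a.a.s.\ no vertex reads more than $30\eps d$ entries. Thus a.a.s.\ $G[H_1\cup H_2]\subseteq\Out(n,\lceil30\eps d\rceil)$, which by~\eqref{eq:out} a.a.s.\ lies in a copy of $\G(n,61\eps d/n)$.

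The stream and the lists are independent, so the two binomial random graphs can be taken independent. Their union is a binomial random graph of density at most $(1+66\eps)d/n$, and a.a.s.\ it contains $G[S]\sim\G(n,d)$. \qed

\end{document}
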